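\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{Characterization of Brownian motions under nonlinear expectations without convexity or domination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all real processes with stationary and independent increments and without jumps under a monotone, cash additive and regular expectation. No convexity, domination or generator is assumed. Such a process is described by a continuous function $H$ and a measure $\mu$ on the plane with the graph of $H$ removed. Every pair satisfying a finiteness condition occurs, and the correspondence is continuous in both directions. As applications, we characterize $G$-Brownian motion without sub-additivity, list the self-similar processes under positively homogeneous expectations, and identify the part of $(H,\mu)$ that the generator sees.
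\end{abstract}

{\bf MSC-classification}: 60G65, 60G51, 47H20, 35K67

\section{Introduction}

The $G$-Brownian motion of [P07] plays under a sublinear expectation the role that the Wiener process plays under a probability measure. Its definition uses only the notions of distribution and independence, and these make sense under any nonlinear expectation $\E$.

In a probability space, a real process with stationary and independent increments and without jumps is described by two numbers, its drift and its variance. Under a sublinear expectation it is described by a function $G$: by [P10], $u(t,x)=\E[\phi(x+X_t)]$ solves
\begin{equation}\label{pde}
u_t=G(u_x,u_{xx}).
\end{equation}
For such processes on the one-dimensional $G$-expectation space, [Song13] obtained a martingale characterization and a pathwise decomposition.

The existing extensions rest on one of three hypotheses. The first is sublinearity or convexity, as in the work on nonlinear L\'evy processes and semigroups in [HP21], [NN17], [DKN20], [K21] and [BDKN25]. The second is domination by a sublinear expectation, as in [P10, Chapter III, \S8] and [LH25]. The third, used in the axiomatic theory of monotone semigroups of [AGLM93] and [B01], is a regularity assumption on the action of the semigroup on smooth functions in short time. None of these is part of the notion of a Brownian motion. What are the Brownian motions when all three are dropped?

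We answer this question for real processes. The expectation is only monotone and cash additive. A Brownian motion is a process with stationary and independent increments which is continuous in law, is regular and has no jumps (Definition 2.2). Equation (\ref{pde}) does not describe all of them. Our main result, Theorem 4.4, is the following.

\medskip
\textit{The laws of Brownian motions are in one-to-one correspondence with the pairs $(H,\mu)$, where $H:\R\to\R$ is continuous, $H(0)=0$, and $\mu$ is a measure on $\{(p,c)\in\R^2:c\ne H(p)\}$ such that}
$$\mu\{(p,c):|p|\le R,\ |c-H(p)|\ge 1/R\}<\infty\quad\textit{for all }R>0.$$
\textit{A sequence of Brownian motions converges to a given one if and only if the corresponding pairs converge.}
\medskip

Here $H(p)=\E[pX_1]$, and $\mu$ has a martingale meaning. Let $w$ be convex, with slopes in $\{H<c\}$. Roughly, $w(x+X_t)-ct$ is a supermartingale for all $x$ exactly when, for every set $A$ of slopes of $w$, the length of $\{w'\in A\}$ is at least $\mu(A\times(c,\infty))$; see Theorem 3.4. For $G$-Brownian motion, $H=0$ and $\mu$ has density $\overline\sigma^2/(2c^2)$ on $c>0$ and $\underline\sigma^2/(2c^2)$ on $c<0$. The finite variation processes of [Song13, Lemma 4.2] have $\mu=0$.

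We derive the following consequences.

1. \textit{The Brownian motions are exactly the continuous, regular limits of random walks with vanishing steps.}

2. \textit{A symmetric Brownian motion under a positively homogeneous $\E$ is a $G$-Brownian motion under $\E$ or under $-\E[-\,\cdot\,]$.}

3. \textit{Under positively homogeneous expectations, the self-similar Brownian motions of any given Hurst index in $(0,1)$ form a four-parameter family.}

4. \textit{The generator exists at almost every slope, where it depends only on $H$ and on the part of $\mu$ which is absolutely continuous in $p$. It may vanish at almost every slope for a nontrivial process.}

5. \textit{For every convex $\Psi$, all $C^2$ convex approximations of $\Psi$ in the equation $u_t=F(u_x,(\Psi'(u_x))_x)$ lead to the same solution.}

The last equation is that of crystalline curvature flow of graphs. It was treated in [FG96] for $F$ linear in its second variable. It was treated in [GG98], [GG99] for general $F$ when $\Psi$ is $C^2$ off a discrete set.

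Our construction of $\mu$ is modelled on the construction of the speed measure of a linear diffusion from its Green function (see [IM65]), with smallest excessive majorants in place of exit times. The uniqueness proof borrows the doubling of variables and the sup-convolutions of viscosity theory (see [CIL92]), but uses them to first order only. Processes with jumps and processes in higher dimensions are not treated.

Section 2 contains the definitions. In Section 3 we attach a pair $(H,\mu)$ to every Brownian motion. Section 4 proves the characterization, and Section 5 gives the applications.

\section{Preliminaries}

Let $\Lip$ be the set of Lipschitz functions on $\R$, bounded or not, and $\Lip_L$ the set of those with Lipschitz constant at most $L$. We write $\|\cdot\|$ for the supremum norm and $\ell_p(x)=px$. A \emph{translate} of $w$ is a function $w(\cdot-z)+\alpha$ with $z,\alpha\in\R$.

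\hd{Definition 2.1} Let $\mathcal H$ be a space of real functions on a set $\Omega$ such that $\varphi(\xi_1,\dots,\xi_n)\in\mathcal H$ for $\xi_i\in\mathcal H$ and Lipschitz $\varphi$. A \emph{nonlinear expectation} is a map $\E:\mathcal H\to\R$ such that

(a) $\E[\xi]\le\E[\zeta]$ if $\xi\le\zeta$;

(b) $\E[0]=0$, and $\E[\xi+\alpha]=\E[\xi]+\alpha$ for $\alpha\in\R$.

\noindent We write $\xi\sim\zeta$ if $\E[\varphi(\xi)]=\E[\varphi(\zeta)]$ for all Lipschitz $\varphi$. We call $\zeta$ independent of a vector $\xi$ if $\E[\varphi(\xi,\zeta)]=\E[\E[\varphi(x,\zeta)]_{x=\xi}]$ for all Lipschitz $\varphi$. A process $\{X_t\}_{t\ge0}$ with $X_0=0$ has \emph{stationary and independent increments} if $X_{t+s}-X_t\sim X_s$ and $X_{t+s}-X_t$ is independent of $(X_{t_1},\dots,X_{t_n})$ whenever $t_i\le t$. $\Box$

\medskip
For such a process, the maps $S_t\phi(x)=\E[\phi(x+X_t)]$ on $\Lip$ satisfy

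\smallskip
(S) $S_0=I$, $S_{t+s}=S_tS_s$, $S_t0=0$, each $S_t$ is order preserving, and
$$S_t[\phi(\cdot-z)+\alpha]=(S_t\phi)(\cdot-z)+\alpha.$$
They determine the finite dimensional distributions of $X$. Conversely, every family satisfying (S) comes from such a process. One defines $\E$ on functions of finitely many increments of the coordinate process by taking the expectation in the last increment first, as in [P05]. We therefore identify the law of $X$ with $S$. By (S), $S_t$ maps $\Lip_L$ into itself and $\|S_t\phi-S_t\psi\|\le\|\phi-\psi\|$.

\hd{Definition 2.2} We call $X$ a \emph{Brownian motion}, and $S$ a \emph{Brownian semigroup}, if in addition the following hold.

(B1) Continuity in law: $S_t\phi(0)\to\phi(0)$ as $t\downarrow0$, for $\phi\in\Lip$.

(B2) Regularity: if $\phi_n\in\Lip_L$ and $\phi_n\to\phi$ pointwise, then $S_t\phi_n(0)\to S_t\phi(0)$.

(B3) No jumps: let $I$ be a compact interval and $\phi,\psi\in\Lip$. If $S_t\phi(x)\le S_t\psi(x)$ on $(\{0\}\times I)\cup([0,T]\times\partial I)$, then this inequality holds on $[0,T]\times I$. $\Box$

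\medskip
Condition (B2) takes the place of $\sigma$-additivity. Condition (B3) expresses that the process cannot leave $I$ without passing through $\partial I$. Remark 2.3 and Corollary 4.5 compare it with other ways of excluding jumps.

Put $\omega_L(h)=\sup\{\|S_t\phi-\phi\|:t\le h,\ \phi\in\Lip_L\}$. This function is subadditive. Comparing $\phi$ with translates of $\pm L|x|$, we see from (B1) that $\omega_L(0+)=0$. Also,
\begin{equation}\label{mod}
\|S_t\phi-S_s\phi\|\le\omega_L(|t-s|),\qquad\phi\in\Lip_L.
\end{equation}
Hence (B3) gives, for every compact interval $I$,
\begin{equation}\label{loc}
\phi\le\psi\text{ on }I,\quad\phi<\psi\text{ on }\partial I\quad\Longrightarrow\quad S_h\phi\le S_h\psi\text{ on }I\text{ for all small }h.
\end{equation}

The \emph{conjugate} $\check S_t\phi=-S_t(-\phi)$ of a Brownian semigroup is Brownian. We write $S^n\to S$ if, for every $L$,
$$d_L(S^n,S):=\sup\{\|S^n_t\phi-S_t\phi\|:\phi\in\Lip_L,\ t\le L\}\to0.$$
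Conditions (S) and (B1)--(B3) pass to such limits; for (B3), replace $\psi$ by $\psi+\delta$. So a sequence of Brownian semigroups which is Cauchy for every $d_L$ converges to a Brownian semigroup.

\hd{Remark 2.3} i) Under (S) and (B1), condition (B3) follows from this Lindeberg condition: \emph{if $\phi=\psi$ near a compact interval, then $S_h\phi-S_h\psi=o(h)$ uniformly on that interval.}

Indeed, in the situation of (B3), let $D(t)=\max_I(S_t\phi-S_t\psi)$ and suppose $D(t)>0$. Put $u=S_t\phi$ and $v=S_t\psi+D(t)$. Then $u\le v$ on $I$, strictly near $\partial I$. For small $h$ we have $S_hu\le S_hv$ near $\partial I$. On the rest of $I$ we have $S_hu=S_h(u\wedge v)+o(h)\le S_hv+o(h)$. Thus $D(t+h)\le D(t)+o(h)$. Since $D$ is continuous and $D(0)\le0$, it follows that $D\le0$ on $[0,T]$.

ii) Suppose $\E[\xi]-\E[\zeta]\le\hat E[\xi-\zeta]$, where $\hat E$ is sublinear and $\hat E[|X_t|^3]$ is finite and $o(t)$. Then (B1), (B2) and the Lindeberg condition hold. So Definition 2.2 covers generalized $G$-Brownian motions and the dominated Brownian motions of [P10]. $\Box$

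\medskip
Let $\mathcal F$ be the set of continuous $F:\R^2\to\R$ which are non-decreasing in the second variable and satisfy $F(0,0)=0$. We use the following standard facts.

\hd{Theorem 2.4} ([CIL92], [GGIS91]) Let $F\in\mathcal F$. The comparison principle for viscosity sub- and supersolutions of $u_t=F(u_x,u_{xx})$ holds on rectangles. It also holds on $[0,T]\times\R$ among uniformly continuous functions. Each $\phi\in\Lip$ is the initial value of a unique uniformly continuous solution $S^F_t\phi$. Viscosity solutions are stable under locally uniform convergence of $u$ and $F$. $\Box$

\medskip
The barriers $\pm(L\sqrt{\delta^2+x^2}+Ct)$ give equicontinuity in time. With the Arzel\`a--Ascoli theorem, it follows that $S^F$ is Brownian, and that $S^{F_n}\to S^F$ if $F_n\to F$ locally uniformly.

\hd{Definition 2.5} A \emph{characteristic pair} $(H,\mu)$ consists of a continuous $H:\R\to\R$ with $H(0)=0$ and a Borel measure $\mu$ on $\{(p,c):c\ne H(p)\}$ which is finite on each set $\{|p|\le R,\ |c-H(p)|\ge1/R\}$. For $c\in\R$, define a Radon measure $m_c$ on the open set $\{H\ne c\}$ by
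$$m_c(A)=\begin{cases}\mu(A\times(c,\infty)),&A\subset\{H<c\},\\ \mu(A\times(-\infty,c)),&A\subset\{H>c\}.\end{cases}$$
We call $c$ a \emph{continuity level} if $\mu(\R\times\{c\})=0$. We write $(H_n,\mu_n)\to(H,\mu)$ if $H_n\to H$ locally uniformly and $m^n_c\to m_c$ vaguely on $\{H\ne c\}$ for every continuity level $c$ of $\mu$. The \emph{conjugate pair} consists of $-H(-\,\cdot\,)$ and the image of $\mu$ under $(p,c)\mapsto(-p,-c)$. $\Box$

\medskip
All but countably many $c$ are continuity levels, and the measures $m_c$ for a dense set of $c$ determine $\mu$. So limits are unique.

\section{The characteristics of a Brownian motion}

Fix a Brownian semigroup $S$. By (S), $S_t\ell_p-\ell_p$ is a constant which is additive in $t$. By (\ref{mod}) it is continuous in $t$. Hence
$$S_t\ell_p=\ell_p+tH(p).$$
Here $H(0)=0$, and $H$ is continuous by (B2).

We call $w\in\Lip$ \emph{$c$-excessive} if $S_tw\le w+ct$ for all $t\ge0$. It is enough to check this for small $t$. For $a<b$, put $V(x)=V_{a,b}(x)=\max(ax,bx)$. A star denotes the Legendre transform. Thus $w^*(p)=\sup_x(px-w(x))$, and $v^*(x)=\max_{p\in[a,b]}(px-v(p))$ for a continuous convex $v$ on $[a,b]$. We write $[v]_{a',b'}$ for the restriction of $v$ to $[a',b']$ minus its chord over that interval.

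\hd{Lemma 3.1} i) If $w$ is $c$-excessive, then so is $x\mapsto\inf_y\{w(x-y)+\chi(y)\}$ for any function $\chi$, provided the infimum is finite. In particular, let $v$ and $\theta$ be continuous and convex on $[a,b]$ and on $[a',b']\subset[a,b]$ respectively. If $v^*$ is $c$-excessive, then so is $(v|_{[a',b']}+\theta)^*$.

ii) Suppose $\phi\in\Lip_L$ and $S_h\phi\le\phi+ch$ for one $h>0$. Then there is a $c$-excessive $w$ with $\phi\le w\le\phi+\omega_L(h)+|c|h$.

{\bf Proof.} i) The function is an infimum of translates of $w$, and $S_t$ preserves order. For the second statement take $w=v^*$ and $\chi=\theta^*$.

ii) Put $\phi_t=S_t\phi-ct$ and $w_0=\min_{0\le t\le h}\phi_t$. Since $\phi_{t+h}\le\phi_t$, we have for $s\le h$
$$S_sw_0-cs\le\min_{s\le t\le s+h}\phi_t\le w_0.$$
Take $w=w_0+\omega_L(h)+|c|h$. $\Box$

\hd{Lemma 3.2} Suppose $H<c$ on $[a,b]$. Among the $c$-excessive functions above $V$ there is a smallest one, $W=W_{a,b,c}$. It is convex, and it equals $V$ outside a compact set.

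{\bf Proof. Step 1.} Existence. Let $\phi_R(x)=\frac{a+b}2x+\frac{b-a}2\sqrt{R^2+x^2}$, so that $\phi_R\ge V$. We claim that $S_1\phi_R\le\phi_R+c$ for large $R$. Suppose this fails at points $x_k$ for some $R_k\to\infty$. Along a subsequence, $\phi_{R_k}(x_k+\cdot)-\phi_{R_k}(x_k)\to\ell_p$ with $p\in[a,b]$. Then (B2) gives $H(p)\ge c$, a contradiction.

By Lemma 3.1 ii), there is thus a $c$-excessive $w\ge V$. Any such $w$ can be replaced by $\inf_y\{w(\cdot-y)+V(y)\}$, which is $c$-excessive, lies between $V$ and $w$, and has slopes in $[a,b]$. So the infimum $W$ of all such $w$ has slopes in $[a,b]$ and is $c$-excessive.

{\bf Step 2.} Convexity. Suppose $W$ is not convex. Then there are a compact interval $I$ and an affine function $\ell$, with slope $q\in[a,b]$, such that $W=\ell$ on $\partial I$ and $W>\ell$ inside $I$. Let $w=\ell$ on $I$ and $w=W$ elsewhere. Then $V\le w\le W$, so $S_tw\le w+ct$ off the interior of $I$. Apply (B3) on $[0,T]\times I$ to $w$ and $\ell+(c-H(q))T$. This gives $S_Tw\le\ell+cT$ on $I$. So $w$ is $c$-excessive, contrary to the minimality of $W$.

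{\bf Step 3.} Choose $a_0<a$ and $b_0>b$ with $H<c$ on $[a_0,b_0]$. The function $v=[W^*_{a_0,b_0,c}]_{a,b}$ is convex and Lipschitz, and it vanishes at $a$ and $b$. So $v^*\ge V$, with equality outside a compact set. By Lemma 3.1 i), $v^*$ is $c$-excessive. Hence $V\le W\le v^*$. $\Box$

\medskip
The next lemma replaces the bound on the second derivative that a generator would provide.

\hd{Lemma 3.3} Let $W$ be as in Lemma 3.2, $I=[y_1,y_2]$ and $g\in\Lip$. Suppose that $a\le g'\le b$ a.e.\ on $I$, and that $S_hg\le g+ch$ on $I$ for all small $h$.

i) If $w$ is a translate of $W$ and $g\ge w$ on $\partial I$, then $g\ge w$ on $I$.

ii) For each $x_0\in I$ there is a translate $w$ of $W$ with $w\ge g$ on $I$ and $w(x_0)=g(x_0)$.

{\bf Proof.} i) We may assume $w=W$. For $x\in I$ we have $g(x)\ge g(y_1)+a(x-y_1)\ge ax$ and $g(x)\ge g(y_2)-b(y_2-x)\ge bx$. So $g\ge V$ on $I$.

For $\varepsilon>0$, let $\tilde w=W\wedge(g+\varepsilon)$ on $I$ and $\tilde w=W$ elsewhere. Then $\tilde w\in\Lip$ and $V\le\tilde w\le W$, so $S_h\tilde w\le W+ch$. By (\ref{loc}), we also have $S_h\tilde w\le S_hg+\varepsilon\le g+\varepsilon+ch$ on $I$ for small $h$. Thus $\tilde w$ is $c$-excessive. Hence $\tilde w=W$, which means that $g+\varepsilon\ge W$ on $I$.

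ii) Let $C(z)$ be the set of maximum points of $g-W(\cdot-z)$ on $I$. For large positive $z$, $W(\cdot-z)$ has slope $a$ on $I$, so $y_2\in C(z)$. Likewise $y_1\in C(z)$ for large negative $z$. The sets
$$\{z:C(z)\cap[y_1,x_0]\ne\emptyset\},\qquad\{z:C(z)\cap[x_0,y_2]\ne\emptyset\}$$
are closed and nonempty, and they cover $\R$. So they intersect. This gives a translate $w$ with $w\ge g$ on $I$ and $w=g$ at points $x_1\le x_0\le x_2$ of $I$. By i), $w=g$ on $[x_1,x_2]$. $\Box$

\hd{Theorem 3.4} There is a unique $\mu$ such that $(H,\mu)$ is a characteristic pair and the following holds, both for $S$ with $(H,\mu)$ and for $\check S$ with the conjugate pair. If $H<c$ on $[a,b]$ and $v$ is continuous and convex on $[a,b]$, then
\begin{equation}\label{char}
v^*\text{ is $c$-excessive}\quad\Longleftrightarrow\quad v''\ge m_c\ \text{ as measures on }(a,b).
\end{equation}
Moreover, for $p\in[a,b]$,
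\begin{equation}\label{green}
W_{a,b,c}^*(p)=-\int_{(a,b)}\frac{(p\wedge q-a)(b-p\vee q)}{b-a}\,m_c(dq).
\end{equation}

We call $(H,\mu)$ the \emph{characteristics} of $S$. Note that $v''(A)$ is the length of the set $\{x:(v^*)'(x)\in A\}$.

{\bf Proof. Step 1.} Let $[a',b']\subset(a,b)$, $W=W_{a,b,c}$ and $W_1=W_{a',b',c}$. Suppose $v^*$ is $c$-excessive. Then $([v]_{a',b'})^*$ is $c$-excessive and lies above $V_{a',b'}$, hence above $W_1$. Therefore
\begin{equation}\label{chord}
[v]_{a',b'}\le W_1^*.
\end{equation}

We show that equality holds for $v=W^*$. Let $\ell$ be the chord of $W^*$ over $[a',b']$, and let $g=(W_1^*+\ell)^*$. This is a translate of $W_1$. Its asymptotes are the lines $\ell_{a'}-W^*(a')$ and $\ell_{b'}-W^*(b')$, which touch $W$ at some points $y_1\le y_2$. So $g\ge W$ at $y_1$ and $y_2$, and by Lemma 3.3 i) on $[y_1,y_2]$. Thus $g$ lies above the function which equals $W$ on $[y_1,y_2]$ and follows the two lines outside. That function is $(W^*|_{[a',b']})^*$. Hence $W_1^*+\ell\le W^*$ on $[a',b']$, as required.

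{\bf Step 2.} Any two overlapping compact intervals in $\{H<c\}$ lie in the interior of a third. So by Step 1 the measures $(W^*_{a,b,c})''$ are the restrictions of one Radon measure $m_c$ on $\{H<c\}$. Since $W^*(a)=W^*(b)=0$, we get (\ref{green}).

If $v^*$ is $c$-excessive, (\ref{chord}) now reads $[v-W^*]_{a',b'}\le0$ for all $a',b'$. So $v-W^*$ is convex. The converse follows from Lemma 3.1 i) with $\theta=v-W^*$. This proves (\ref{char}), which determines $m_c$.

{\bf Step 3.} Fix $a,b$ and write $W_c=W_{a,b,c}$. For $c'>c$ the function $W_c$ is $c'$-excessive. So $W_{c'}\le W_c$, and $m_{c'}\le m_c$ on $(a,b)$.

As $c'\downarrow c$, the functions $W_{c'}$ increase to a limit between $V$ and $W_c$. This limit is $c$-excessive by (B2), so it equals $W_c$. The convergence is uniform by Dini's theorem. Hence $m_{c'}\uparrow m_c$ on $(a,b)$.

Next let $L=|a|\vee|b|$. Lemma 3.1 ii), with $\phi=V$ and $c'=c\vee(\omega_L(h)/h)$, gives $W_{c'}\le V+2\omega_L(h)+|c|h$. Hence $W_{c'}\to V$ uniformly and $m_{c'}\downarrow0$ as $c'\to\infty$.

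So there is a unique finite measure $\mu$ on $(a,b)\times(c,\infty)$ with $\mu(A\times(c',\infty))=m_{c'}(A)$ for $c'\ge c$. These measures agree on overlaps, and they define $\mu$ above the graph of $H$. The same construction for $\check S$ defines $\mu$ below the graph. Each set $\{|p|\le R,\ |c-H(p)|\ge1/R\}$ is covered by finitely many of these half-strips, so it has finite measure. $\Box$

\medskip
Formula (\ref{green}) defines $W_{a,b,c}$ for any characteristic pair, and it gives
\begin{equation}\label{height}
0\le W_{a,b,c}-V\le(b-a)\,m_c([a,b]).
\end{equation}
The kernel in (\ref{green}) is continuous and vanishes for $q\in\{a,b\}$, and the Legendre transform preserves uniform distances. So, if $H_n\to H$ locally uniformly,
\begin{equation}\label{equiv}
m_c^n\to m_c\text{ vaguely on }\{H<c\}\iff\|W^n_{a,b,c}-W_{a,b,c}\|\to0\text{ for all }[a,b]\subset\{H<c\}.
\end{equation}

\hd{Proposition 3.5} For $F\in\mathcal F$, the characteristics of $S^F$ are given by $H(p)=F(p,0)$ and $m_c(dp)=r_F(p,c)\,dp$, where
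$$r_F(p,c)=\begin{cases}\inf\{r>0:F(p,1/r)\le c\},&c>H(p),\\ \inf\{r>0:F(p,-1/r)\ge c\},&c<H(p).\end{cases}$$

{\bf Proof.} The formula for $H$ is clear. By conjugation, it suffices to consider $[a,b]\subset\{H<c\}$. By the comparison principles of Theorem 2.4, $w=v^*$ is $c$-excessive if and only if $F(p,k)\le c$ whenever a parabola with slope $p$ and second derivative $k$ touches $w$ locally from below.

Suppose $w$ is $c$-excessive. At a.e.\ $p\in(a,b)$, $v$ has a second order expansion, and its second derivative $r$ is the density of the absolutely continuous part of $v''$. For $r'>r$, a parabola with slope $p$ and second derivative $1/r'$ touches $w$ from below at $v'(p)$. So $r'\ge r_F(p,c)$. Hence $v''\ge r_F(p,c)\,dp$.

Conversely, assume this inequality, and suppose that a touching parabola has $F(p,k)>c$. Then $k>0$, and we can choose $0<k_2<k_1<k$ with $F(p,k_2)>c$. Since $w$ is convex, $p\in(a,b)$, and a parabola with second derivative $1/k_1$ touches $v$ locally from above at $p$. But $r_F(\cdot,c)\ge1/k_2>1/k_1$ near $p$, a contradiction. The result now follows from (\ref{char}). $\Box$

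\section{Characterization of Brownian motions}

\hd{Lemma 4.1} If $S^n$ and $S$ are Brownian and $S^n\to S$, then their characteristics converge.

{\bf Proof.} We have $H_n(p)=S_1^n\ell_p(0)\to H(p)$ locally uniformly. Let $c$ be a continuity level, and let $\delta>0$ be such that $H<c-\delta$ on $[a,b]$. We omit $a,b$ from the notation. For fixed $h>0$ and large $n$,
$$S^n_hW_{c-\delta}\le W_{c-\delta}+ch,\qquad S_hW^n_c\le W^n_c+(c+\delta)h.$$
By Lemma 3.1 ii) and minimality,
$$W_{c+\delta}-e_{n,h}\le W^n_c\le W_{c-\delta}+e_{n,h},\qquad\text{where }\lim_{h\to0}\limsup_ne_{n,h}=0.$$
By (\ref{green}), $W_{c\pm\delta}\to W_c$ uniformly as $\delta\to0$. Now use (\ref{equiv}), and argue in the same way for the conjugates. $\Box$

\medskip
The following theorem yields uniqueness, existence and continuity together. It does not assume that the limiting pair comes from a semigroup.

\hd{Theorem 4.2} Let $S^n$ and $U^n$ be Brownian semigroups whose characteristics converge to the same characteristic pair $(H,\mu)$. Then $d_L(S^n,U^n)\to0$ for every $L$.

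{\bf Proof. Step 1.} Equicontinuity. Let $c>\max_{[-L,L]}H$ be a continuity level, and let $W^n=W_{-L,L,c}$ be formed with $S^n$. For $\phi\in\Lip_L$ and $x\in\R$ we have $\phi\le\phi(x)+W^n(\cdot-x)$. So $S^n_t\phi-\phi\le W^n(0)+ct$. By (\ref{height}) and (\ref{equiv}),
$$\limsup_nW^n(0)\le2L\,m_c([-L,L]),$$
which tends to $0$ as $c\to\infty$. The same applies to $U^n$ and to the conjugates. Hence the supremum $\omega$ of the moduli $\omega_L$ of all the $S^n$ and $U^n$ satisfies $\omega(0+)=0$. Being subadditive, $\omega$ grows at most linearly.

Put
$$M_n(t,s,z)=\sup_{\phi\in\Lip_L}\{S^n_t\phi(z)-U^n_s\phi(0)\}.$$
Then $M_n(0,0,0)=0$, and $M_n$ has modulus $\omega$ in $t$ and in $s$ and is $L$-Lipschitz in $z$. By translation invariance,
\begin{equation}\label{Mn}
S^n_t\phi(x)-U^n_s\phi(y)\le M_n(t,s,x-y),\qquad\phi\in\Lip_L.
\end{equation}
Suppose the theorem is false. We pass to a subsequence and exchange $S^n$ and $U^n$ if necessary. Then $M_n\to M$ locally uniformly, and $M(t_1,t_1,0)=2\delta>0$ for some $t_1$.

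{\bf Step 2.} Choice of a slope and a level. The function
$$M(t,s,z)-\frac{\delta}{t_1+1-t}-\frac{(t-s)^2+z^2}{2\varepsilon}$$
attains its maximum over $[0,t_1+1)\times[0,\infty)\times\R$ at some point $(t_0,s_0,z_0)$. The maximum is at least $\delta$, so $M_0:=M(t_0,s_0,z_0)\ge\delta$. As $\varepsilon\to0$, both $t_0-s_0$ and $z_0$ tend to $0$. Since $M(0,0,0)=0$, we can fix $\varepsilon$ so that $t_0,s_0>0$. Put
$$p=\frac{z_0}{\varepsilon},\qquad c_2=\frac{t_0-s_0}{\varepsilon},\qquad c_1=c_2+\frac{\delta}{(t_1+1-t_0)^2}>c_2.$$
Then
\begin{equation}\label{super}
M(t_0+\tau,s_0+\sigma,z_0+\zeta)\le M_0+c_1\tau-c_2\sigma+p\zeta+o(|\tau|+|\sigma|+|\zeta|).
\end{equation}

Choose a continuity level $c\in(c_2,c_1)$ with $c\ne H(p)$. Replacing $(S^n,U^n)$ by $(\check U^n,\check S^n)$ changes $M(t,s,z)$ into $M(s,t,-z)$. It preserves (\ref{super}), at the point $(s_0,t_0,-z_0)$, with $(c_1,c_2,p,c,H(p))$ changed into $(-c_2,-c_1,-p,-c,-H(p))$. So we may assume $c>H(p)$.

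Choose $\eta>0$ such that
$$c_2+\eta<c<c_1-\eta,\qquad H<c\ \text{ on }[a,b]:=[p-2\eta,p+2\eta].$$
Choose $0<\rho<t_0\wedge s_0$ such that, for $|\tau|,|\sigma|\le\rho$ and $|\zeta|\le2\rho$, the error term in (\ref{super}) is at most $\frac\eta2(|\tau|+|\sigma|+|\zeta|)$. Let $\gamma=\eta\rho/24$.

Now fix a large $n$ and write $S=S^n$, $U=U^n$. We may assume that $|M_n-M|\le\gamma$ on the above neighborhood of $(t_0,s_0,z_0)$. By (\ref{equiv}), we may also assume that the functions $W^S$ and $W^U$, given by Lemma 3.2 for $S$ and $U$ with parameters $a,b,c$, are defined and satisfy
\begin{equation}\label{close}
\|W^S-W^U\|\le\gamma.
\end{equation}

{\bf Step 3.} Removal of the time variable. Choose $\phi\in\Lip_L$ with $S_{t_0}\phi(z_0)-U_{s_0}\phi(0)\ge M_0-2\gamma$. Define $f,g\in\Lip_L$ by
\begin{align*}
f(x)&=\max_{|\tau|,|\zeta|\le\rho}\big\{S_{t_0+\tau}\phi(z_0+x+\zeta)-M_0-c_1\tau-p\zeta-\eta(|\tau|+|\zeta|)\big\},\\
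g(x)&=\min_{|\sigma|,|\zeta'|\le\rho}\big\{U_{s_0+\sigma}\phi(x+\zeta')-c_2\sigma-p\zeta'+\eta(|\sigma|+|\zeta'|)\big\}.
\end{align*}
Then $f(0)-g(0)\ge-2\gamma$. If $\tau,\zeta,\sigma,\zeta'$ are optimal at a point $x$, then (\ref{Mn}) and (\ref{super}) give
$$f(x)-g(x)\le\gamma-\frac\eta2\big(|\tau|+|\zeta|+|\sigma|+|\zeta'|\big).$$
Let $J$ be the connected component of $\{f-g\ge-5\gamma\}$ which contains $0$. For $x\in J$, the optimal parameters are at most $12\gamma/\eta=\rho/2$ in absolute value.

Fix $x\in J$, optimal parameters $(\tau,\zeta)$ at $x$, and $0<h\le\rho/2$. The pair $(\tau-h,\zeta)$ is admissible. So on the whole line
$$f\ge S_{t_0+\tau-h}\phi(z_0+\cdot+\zeta)-M_0-c_1(\tau-h)-p\zeta-\eta(|\tau|+h+|\zeta|).$$
Apply $S_h$, evaluate at $x$, and argue in the same way for $g$. We obtain
\begin{equation}\label{stat}
S_hf\ge f+(c_1-\eta)h,\qquad U_hg\le g+(c_2+\eta)h\qquad\text{on }J,\quad 0<h\le\rho/2.
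\end{equation}
For $|e|\le\rho/2$, use the parameters $(\tau,\zeta-e)$ and $(\sigma,\zeta'-e)$ at the point $x+e$. This gives $f(x+e)\ge f(x)+pe-\eta|e|$ and $g(x+e)\le g(x)+pe+\eta|e|$. Hence
\begin{equation}\label{slope}
|f'-p|\le\eta,\qquad|g'-p|\le\eta\qquad\text{a.e.\ on }J.
\end{equation}

{\bf Step 4.} There are a compact interval $I\subset J$ and a translate $w$ of $W^S$ such that
\begin{equation}\label{int}
\max_I(f-w)>\max_{\partial I}(f-w).
\end{equation}

Suppose first that $J$ is unbounded. Take $I=[z-R,z+R]\subset J$ with $\eta R>W^S(0)$, and $w=W^S(\cdot-z)$. Since $W^S(x)\ge px+2\eta|x|$, (\ref{slope}) gives
$$(f-w)(z\pm R)\le f(z)-\eta R<(f-w)(z).$$

Suppose now that $J$ is bounded, and take $I=J$. Then $f-g=-5\gamma$ on $\partial I$. By (\ref{stat}) and (\ref{slope}), Lemma 3.3 ii) applies to $g$ and the semigroup $U$. It gives a translate $\tilde w$ of $W^U$ with $\tilde w\ge g$ on $I$ and $\tilde w(0)=g(0)$. Let $w$ be the same translate of $W^S$. By (\ref{close}), $(f-w)(0)\ge-3\gamma$, while $f-w\le-4\gamma$ on $\partial I$.

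{\bf Step 5.} Add a constant to $w$ so that the left side of (\ref{int}) is $0$, and let it be attained at $x_0$. Then $f\le w$ on $I$ and $f<w$ on $\partial I$. By (\ref{stat}) and (\ref{loc}), for small $h$,
$$f(x_0)+(c_1-\eta)h\le S_hf(x_0)\le S_hw(x_0)\le w(x_0)+ch=f(x_0)+ch.$$
This contradicts $c<c_1-\eta$. $\Box$

\hd{Lemma 4.3} Every characteristic pair $(H,\mu)$ is the limit of the characteristics of a sequence $S^{F_n}$, where $F_n\in\mathcal F$ and each $F_n(p,\cdot)$ is a homeomorphism of $\R$.

{\bf Proof.} Use the coordinates $(p,s)$ with $s=c-H(p)$. Restrict $\mu$ to $\{|p|\le n,\ 2/n\le|s|\le n\}$. Convolve it with a continuous probability density supported in the ball of radius $1/n$, and add $n^{-1}s^{-2}\,dp\,ds$. The resulting measure $\mu_n$ has a positive continuous density $j_n$ on $\{s\ne0\}$.

By dominated convergence, $\int\chi\,d\mu_n\to\int\chi\,d\mu$ for every bounded, $\mu$-a.e.\ continuous $\chi$ supported in a set $\{|p|\le R,\ |s|\ge1/R\}$. Hence $(H,\mu_n)\to(H,\mu)$.

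Define $k_n(p,0)=0$ and
$$\frac1{k_n(p,s)}=\int_s^\infty j_n(p,s')\,ds'\quad(s>0),\qquad\frac1{k_n(p,s)}=-\int_{-\infty}^sj_n(p,s')\,ds'\quad(s<0).$$
Then $|k_n|\le n|s|$, with equality for large $|s|$. So $k_n$ is continuous, and each $k_n(p,\cdot)$ is an increasing homeomorphism of $\R$. Put $F_n(p,\cdot)=H(p)+k_n(p,\cdot)^{-1}$, where the last term is the inverse function. Then $F_n\in\mathcal F$, and by Proposition 3.5 the characteristics of $S^{F_n}$ are $(H,\mu_n)$. $\Box$

\hd{Theorem 4.4} (Characterization of Brownian motions) The map which assigns to a Brownian semigroup its characteristics is a bijection onto the set of characteristic pairs. Moreover, $S^n\to S$ if and only if $(H_n,\mu_n)\to(H,\mu)$.

{\bf Proof.} Theorem 4.2, applied to constant sequences, shows that the map is injective. Applied with $U^n=S$, it gives the ``if'' part. The ``only if'' part is Lemma 4.1.

Given a characteristic pair $(H,\mu)$, take $F_n$ from Lemma 4.3. Theorem 4.2, applied to any two subsequences, shows that $S^{F_n}$ is Cauchy for every $d_L$. So it converges to a Brownian semigroup. By Lemma 4.1 and the uniqueness of limits, its characteristics are $(H,\mu)$. $\Box$

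\medskip
We call $S$ a \emph{limit of random walks with vanishing steps} if the following holds. There are $\tau_n\to0$ and operators $Q_n\phi(x)=\E_n[\phi(x+\xi_n)]$, with nonlinear expectations $\E_n$ and $|\xi_n|\le\varepsilon_n\to0$, such that $t\mapsto Q_n^{\lfloor t/\tau_n\rfloor}$ converges to $S$ in every $d_L$.

\hd{Corollary 4.5} Let $S$ satisfy (S), (B1) and (B2). Then $S$ is Brownian if and only if it is a limit of random walks with vanishing steps. Steps taking three values suffice.

{\bf Proof.} Let $S$ be such a limit, and let $\phi,\psi,I,T$ satisfy the hypothesis of (B3). Fix $\delta>0$. For large $n$, we have $Q_n^k\phi\le Q_n^k\psi+\delta$ within distance $\varepsilon_n$ of $\partial I$ whenever $k\tau_n\le T$. By induction on $k$, this inequality holds on all of $I$. Letting $n\to\infty$ and $\delta\to0$ gives (B3).

Conversely, each $F\in\mathcal F$ is a locally uniform limit of Lipschitz members of $\mathcal F$. By Lemma 4.3, Theorem 4.4 and a diagonal argument, it thus suffices to treat $S^F$ with $F$ Lipschitz, say with constant $K>0$. Let $D_\varepsilon$ and $\Delta_\varepsilon$ be the centered first and second difference quotients on the points $x$, $x\pm\varepsilon$. For $\varepsilon\le1$ and $\tau=\varepsilon^2/(3K)$, the operator
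$$Q\phi=\phi+\tau\big[F(D_\varepsilon\phi,\Delta_\varepsilon\phi)+\tfrac12K\varepsilon\Delta_\varepsilon\phi\big]$$
is order preserving. So it comes from a nonlinear expectation on $\{-\varepsilon,0,\varepsilon\}$.

This scheme is consistent with the equation, and the barriers following Theorem 2.4 apply to it. By the argument of [BS91], if $\phi_\varepsilon\in\Lip_L$ and $\phi_\varepsilon\to\phi$, then $Q^{\lfloor t/\tau\rfloor}\phi_\varepsilon\to S_t^F\phi$ locally uniformly in $(t,x)$. Translation invariance and the compactness of $\{\phi\in\Lip_L:\phi(0)=0\}$ give convergence in $d_L$. $\Box$

\section{Symmetric, self-similar and singular Brownian motions}

We call $X$ \emph{symmetric} if $\E[\phi(X_t)+qX_t]=\E[\phi(X_t)]$ for all $\phi$, $q$ and $t$. Under a sublinear expectation this is the usual condition $\E[X_t]=\E[-X_t]=0$.

If $\E$ is positively homogeneous and $\lambda>0$, then $w$ is $c$-excessive exactly when $\lambda w$ is $\lambda c$-excessive. So (\ref{char}) gives
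\begin{equation}\label{hom}
H(\lambda p)=\lambda H(p),\qquad m_{\lambda c}(\lambda A)=m_c(A).
\end{equation}

\hd{Theorem 5.1} A Brownian motion is symmetric if and only if $H=0$ and $\mu=dp\otimes\pi(dc)$ for a measure $\pi$ on $\R\setminus\{0\}$. If in addition $\E$ is positively homogeneous, then $X$ is a $G$-Brownian motion under $\E$ or under $-\E[-\,\cdot\,]$.

{\bf Proof.} Symmetry implies $H=0$. When $H=0$, the maps $\phi\mapsto S_t(\phi+\ell_q)-\ell_q$ form a Brownian semigroup. By (\ref{char}), its measure is $\mu$ shifted by $(-q,0)$. So, by Theorem 4.4, symmetry is equivalent to the invariance of $\mu$ under horizontal shifts. This proves the first statement.

If (\ref{hom}) also holds, then $m_c=\sigma_\pm^2\,dp/(2|c|)$ for $\pm c>0$, with constants $\sigma_\pm\ge0$. By Proposition 3.5 and Theorem 4.4, $S=S^F$ with $F(p,k)=\frac12(\sigma_+^2k^+-\sigma_-^2k^-)$. This function is sublinear if $\sigma_+\ge\sigma_-$. Otherwise $-F(-p,-k)$ is sublinear. $\Box$

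\hd{Theorem 5.2} Let $\alpha>0$. The Brownian motions under positively homogeneous expectations which satisfy $X_{\lambda^\alpha t}\sim\lambda X_t$ for all $\lambda,t>0$ are the following.

i) For $\alpha<1$: only the trivial one, with $H=0$ and $\mu=0$.

ii) For $\alpha=1$: those with $\mu=0$ and $H(p)=h_+p^+-h_-p^-$, where $h_\pm\in\R$.

iii) For $\alpha>1$: those with $H=0$ and
$$m_c(dp)=\kappa_{\operatorname{sgn}c,\,\operatorname{sgn}p}\,|c|^{-\beta}|p|^{\beta-1}\,dp,\qquad\beta=\frac1{\alpha-1},$$
where $\kappa_{\pm,\pm}\ge0$ are four arbitrary constants.

{\bf Proof.} Self-similarity means that $S_t[\phi(\lambda\,\cdot)]=(S_{\lambda^\alpha t}\phi)(\lambda\,\cdot)$. By (\ref{char}) and Theorem 4.4, this is equivalent to
$$H(\lambda p)=\lambda^\alpha H(p),\qquad m_{\lambda^\alpha c}(\lambda A)=\lambda^{-1}m_c(A).$$
In the same way, (\ref{hom}) is equivalent to the positive homogeneity of $S$. Together, these relations give $H=0$ unless $\alpha=1$, and $m_{\lambda^{\alpha-1}c}=\lambda^{-1}m_c$.

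For $\alpha=1$ this forces $\mu=0$. It does so for $\alpha<1$ as well, because $m_c\to0$ as $|c|\to\infty$. For $\alpha>1$ it gives $m_c=|c|^{-\beta}m_{\pm1}$ for $\pm c>0$. Then (\ref{hom}) gives $m_{\pm1}(\lambda A)=\lambda^\beta m_{\pm1}(A)$, which is the stated form. Conversely, all the listed pairs satisfy both sets of relations. $\Box$

\medskip
We next identify the generator. Let $D$ be a countable dense set of continuity levels. For Lebesgue-a.e.\ $p$, the distribution function of each $m_c$, $c\in D\setminus\{H(p)\}$, has a finite derivative $r(p,c)$ at $p$, and $r(p,c)\to0$ as $|c|\to\infty$. We call such $p$ \emph{typical}.

\hd{Proposition 5.3} Let $p$ be typical, and let $\phi\in\Lip$ satisfy $\phi(x)=px+\frac k2x^2+o(x^2)$ as $x\to0$. If $c\in D$ and $c>H(p)$, then for all small $t$
$$\E[\phi(X_t)]\le ct\ \text{ if }k\,r(p,c)<1,\qquad\E[\phi(X_t)]\ge ct\ \text{ if }k\,r(p,c)>1.$$
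Consequently, for all but countably many $k$, the limit $G(p,k)=\lim_{t\downarrow0}\E[\phi(X_t)]/t$ exists and is finite. It is determined by $k$, $H(p)$ and $r(p,\cdot)$.

{\bf Proof.} Choose $a<p<b$ with $H<c$ on $[a,b]$. Put $W=W_{a,b,c}$, $x_0=(W^*)'(p)$ and $w=W(x_0+\cdot)-W(x_0)$. The function $W^*$ has a second order expansion at $p$ with second derivative $r=r(p,c)$. Hence $(w(x)-px)/x^2\to1/(2r)\in(0,\infty]$ as $x\to0$.

If $kr<1$, then $\phi<w$ in a punctured neighborhood of $0$. By (\ref{loc}), $S_t\phi(0)\le ct$ for small $t$.

If $kr>1$, then $\phi>w$ in a punctured neighborhood of $0$. Also $W'(x_0)=p\in(a,b)$, so $W(x_0)>V(x_0)$. Choose a small compact interval $I$ around $0$ such that $W>V$ on $x_0+I$. Then choose $T>0$ such that $S_t\phi\ge w+ct$ on $(\{0\}\times I)\cup([0,T]\times\partial I)$.

Take $F_n$ from Lemma 4.3, and let $W^n$ be the corresponding functions, so that $W^n\to W$ uniformly. By Proposition 3.5, on $\{W^n>V\}$ the function $W^n$ is $C^2$ and solves $F_n((W^n)',(W^n)'')=c$. For large $n$ this set contains $x_0+I$. Comparison on $[0,T]\times I$ gives $S_t^{F_n}\phi\ge w+ct-o(1)$ there. Letting $n\to\infty$, we get $S_t\phi(0)\ge ct$.

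Conjugation gives the corresponding statements for $c<H(p)$. Suppose $|k|\,r(p,c)\ne1$ for all $c\in D\setminus\{H(p)\}$. Then no such $c$ lies strictly between the lower and upper limits of $\E[\phi(X_t)]/t$, so these limits coincide. They are finite because $r(p,c)\to0$ as $|c|\to\infty$. $\Box$

\hd{Example 5.4} Let $\nu$ be the Cantor measure, $H=0$ and $\mu=\nu(dp)\,c^{-2}dc$, so that $m_c=\nu/|c|$. By Theorem 4.4 this pair defines a nontrivial Brownian motion. By Proposition 3.5 its semigroup is not of the form $S^F$.

Fix $c>0$ and $a<p<b$, and let $W=W_{a,b,c}$. If $p$ is outside the Cantor set, then $W$ has a corner with $p$ in the interior of its subdifferential. Since $c$ is arbitrary, (\ref{loc}) and conjugation give
$$\E[\phi(X_t)]=\phi(0)+o(t)\quad\text{for all }\phi\in\Lip\text{ with }\phi'(0)=p.$$
So the generator vanishes on an open set of slopes of full measure.

This process also satisfies a third moment condition like the one in [P10]. For every $p$, we have $\nu([p-\delta,p+\delta])\le C\delta^\theta$ with $\theta=\log2/\log3>1/2$. Hence $W$ exceeds its tangent of slope $p$ by at least $C'|x|^{1+1/\theta}$, with $C'>0$, at small distance $|x|$ from the point of contact. Since $1+1/\theta<3$, the same argument gives
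$$\E[pX_t\pm(|X_t|^3\wedge1)]=o(t)\quad\text{for every }p.\qquad\Box$$

\hd{Proposition 5.5} Let $F\in\mathcal F$, and let $\Psi:\R\to\R$ be convex. Let $\Psi_n$ be convex $C^2$ functions converging pointwise to $\Psi$. Then the solution semigroups of $u_t=F(u_x,(\Psi_n'(u_x))_x)$ converge to the Brownian semigroup with
$$H(p)=F(p,0),\qquad m_c(dp)=r_F(p,c)\,\Psi''(dp).$$
In particular, the limit does not depend on the sequence $\Psi_n$.

{\bf Proof.} We argue on $\{c>H(p)\}$; the other side is symmetric. There $r_F$ is locally bounded. In $c$ it is non-increasing and right-continuous, and it tends to $0$ at infinity. By the continuity of $F$,
$$r_F(p,c)\le\liminf_{q\to p}r_F(q,c)\le\limsup_{q\to p}r_F(q,c)\le r_F(p,c-).$$
So the measures $m_c$ come from a characteristic pair, and at a continuity level $r_F(\cdot,c)$ is continuous $\Psi''$-a.e.

By Proposition 3.5, the $n$-th equation has $m^n_c(dp)=r_F(p,c)\Psi_n''(p)\,dp$. Since $\Psi_n''(p)\,dp\to\Psi''(dp)$ vaguely, we get $m^n_c\to m_c$ vaguely at every continuity level. Now apply Theorem 4.4. $\Box$

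\end{document}
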